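\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{main}[definition]{Main Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\operatorname{Aff}(\mathbb{C})}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}
\title{The transfinite derived series of one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
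The intersection $G^{(\omega)}$ of the derived series of a group $G$ is the smallest normal subgroup with residually solvable quotient. M.~Linton proved that the rational derived series of a one-relator group stops at $\omega$, at the normal closure of a single element, and conjectured the same for the ordinary derived series. In this article, we disprove every part of this conjecture. For the Baumslag--Gersten groups with exponent at least $3$ we determine $G/G^{(\omega)}$ explicitly. It is not finitely presentable, and $G^{(\omega)}$ is free of infinite rank. We also construct a residually finite counterexample. In all these examples the transfinite derived series has length $\omega\cdot 2$, and we prove that no length strictly between $\omega$ and $\omega\cdot 2$ can occur. The same method shows that all Baumslag--Gersten groups are residually amenable, which answers a further question of Linton.
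\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The \emph{transfinite derived series} of a group $G$ is given by $G^{(0)}=G$, by $G^{(\alpha+1)}=[G^{(\alpha)},G^{(\alpha)}]$, and by taking intersections at limit ordinals. Its \emph{length} $\delta(G)$ is the least ordinal $\alpha$ for which $G^{(\alpha)}$ is perfect. The group $G^{(\omega)}$ consists of the elements that die in every solvable quotient, so $G/G^{(\omega)}$ is the largest residually solvable quotient of $G$. We write $\ncl{r}_G$ for the normal closure of $r$ in $G$ and set $[g,h]:=g^{-1}h^{-1}gh$.

Free groups are residually solvable, and G.~Baumslag proved the same for one-relator groups with a positive relator (see \cite{Bau71}). The standard test cases beyond these are the \emph{Baumslag--Gersten groups}
\[
\BG_n \ := \ \langle a,t \mid (tat^{-1})\,a\,(tat^{-1})^{-1}=a^{n}\rangle .
\]
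The group $\BG_2$ was introduced in \cite{Bau69}. Its commutator subgroup is perfect and is the normal closure of $a$.

In 2024, M.~Linton showed that this behaviour is typical once torsion is ignored. Let $G_\Q^{(\alpha)}$ denote the \emph{rational} derived series, in which each successor step passes to the kernel of the map to the first rational homology group.

\begin{theorem}[{\cite[Theorem 1.1]{Lin24}}]
Let $F$ be a free group and $G=F/\ncl{w}_F$. Then there are $r\in F$ and $k\geqslant 1$ with $w\in r^k[\ncl{r}_F,\ncl{r}_F]$ and $G_\Q^{(\omega+1)}=G_\Q^{(\omega)}=\ncl{r}_G$.
\end{theorem}

He ends his article with the following conjecture, which he proves for $H^2(G;\Z)=0$ using a theorem of R.~Strebel \cite{Str74}.

\begin{conjecture}[\cite{Lin24}]\label{conj}
Let $F$ be a free group and $G=F/\ncl{w}_F$. Then there is an $r\in F$ with $w\in r[\ncl{r}_F,\ncl{r}_F]$ and $G^{(\omega+1)}=G^{(\omega)}=\ncl{r}_G$. In particular, the largest residually solvable quotient of $G$ is a one-relator group.
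\end{conjecture}

Our main theorem shows that both equalities and the final assertion are false.

\begin{main}\label{main}
Let $n\geqslant 3$ and $G=\BG_n$. Then the following statements hold.
\begin{itemize}
\item[$(i)$] The group $G^{(\omega)}$ is free of infinite rank. In particular, $G^{(\omega+1)}\neq G^{(\omega)}$ and $\delta(G)=\omega\cdot 2$.
\item[$(ii)$] The group $G/G^{(\omega)}$ is not finitely presentable. In particular, $G^{(\omega)}$ is not the normal closure of finitely many elements.
\end{itemize}
\end{main}

The proof in Section~\ref{secmain} identifies $G/G^{(\omega)}$ with an explicit HNN extension of a metabelian group (see Proposition~\ref{propquot}).

The groups in Main Theorem~\ref{main} are not residually finite, so one might hope to save the conjecture by assuming residual finiteness. In Section~\ref{secrf}, we rule this out by a different mechanism.

\begin{theorem}\label{thmrf}
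In the free group with basis $\{a,t\}$ let
\[
z:=a^{10},\qquad b:=ta^5t^{-1},\qquad y:=bzb^{-1},\qquad u:=[z,y],\qquad w:=zy^2ay^{-2}a^{-1}.
\]
Then the one-relator group $G=\langle a,t,x\mid xux^{-1}=w\rangle$ is residually finite. The quotient $G^{(\omega)}/G^{(\omega+1)}$ is an infinite elementary abelian $5$-group, and $G^{(\omega+2)}$ is a non-abelian free group. In particular, $\delta(G)=\omega\cdot 2$.
\end{theorem}

The following result of Section~\ref{secaux} shows that $\omega\cdot 2$ is the smallest length beyond $\omega$ that can occur. We do not know whether greater lengths occur.

\begin{theorem}\label{thmlimit}
If $G$ is a finitely generated one-relator group, then $\delta(G)$ is finite or a limit ordinal.
\end{theorem}

In Section~\ref{secapp}, we give two applications. The first describes the largest residually finite quotient of $\BG_n$. The second concerns G.~Arzhantseva's question whether all one-relator groups are residually amenable (see \cite[Problem 18.6]{Kou}). Linton singles out the Baumslag--Gersten groups as an undecided case in \cite{Lin24}. We settle this case for the larger family studied by A.~Brunner in \cite{Bru80}, but do not answer the general question.

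\begin{theorem}\label{thmamen}
For all non-zero integers $k$, $\ell$, $m$ the group
\[
\langle a,t\mid (ta^kt^{-1})\,a^{\ell}\,(ta^kt^{-1})^{-1}=a^m\rangle
\]
has a free normal subgroup with elementary amenable quotient. In particular, it is residually amenable.
\end{theorem}

Our method goes back to W.~Magnus \cite{Mag30}. We take it in the form in which O.~Bogopolski and K.~Sviridov \cite{BS08} and C.~Feldkamp \cite{Fel20} apply it to the Magnus property. One passes to a kernel in which the relator becomes a family of translates, writes this kernel as an iterated amalgamated product, and treats a finite interval of indices by adding one factor at a time. In \cite{BS08} and \cite{Fel20}, this shows that the factors embed into a given quotient. Here we use it to construct solvable and amenable quotients into which the factors embed.

Several further ingredients are classical. The smallest-prime argument in Lemma~\ref{lemnumbers} is modelled on G.~Higman's in \cite{Hig51}. The groups of Subsection~\ref{subsecwreath} are relatives of P.~Hall's wreath powers \cite{Hal62}. The use of a non-separable associated subgroup, as in Lemma~\ref{lemnotfp}, is a standard way of disproving residual finiteness.

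Two results are close to ours. R.~Mikhailov \cite{Mik16} found a one-relator group whose \emph{lower central} series has length $\omega^2$. More recently, L.~Bartholdi, M.~Bridson, R.~Mikhailov and J.~Nicholson \cite{BBMN} found two-relator presentations with cyclic relation module that do not present one-relator groups. Their examples yield one-relator groups with a \emph{perfect} normal subgroup whose quotient is finitely presented but not one-relator. In contrast, the groups of Main Theorem~\ref{main} and Theorem~\ref{thmrf} have no non-trivial perfect subgroup.

\section{Auxiliary results}\label{secaux}

\subsection{Free normal subgroups}

We use Britton's lemma and Bass--Serre theory without further comment (see \cite{LS}, \cite{Ser80}).

\begin{lemma}\label{lemfree}
Let $L$ be a normal subgroup of a group $G$.
\begin{itemize}
\item[$(i)$] Let $G$ be an HNN extension or an amalgamated product. If $L$ meets the edge group trivially and meets each vertex group in a free group, then $L$ is free.
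\item[$(ii)$] If $L$ is free and $G/L$ is solvable resp.\ amenable, then $G$ is residually solvable resp.\ residually amenable.
\end{itemize}
\end{lemma}

\begin{proof}
In $(i)$, the group $L$ acts on the Bass--Serre tree with trivial edge stabilizers and free vertex stabilizers. Hence it is a free product of free groups. In $(ii)$, the subgroups $L^{(k)}$ ($k\in\mathbb{N}$) are normal in $G$ and have trivial intersection, and each $G/L^{(k)}$ is an extension of a solvable group by $G/L$.
\end{proof}

\subsection{Induced wreath products}\label{subsecwreath}

The following construction will add one factor to an iterated amalgamated product while keeping the quotient solvable or amenable.

\begin{definition}
Let $B$ be a group with an automorphism $\beta$. Let $c$ be an element of a group $\Lambda$ such that $c^k=1$ implies $\beta^k=\mathrm{id}$. Let $D$ be the group of all functions $f\colon\Lambda\to B$ that are supported on finitely many cosets $\lambda\langle c\rangle$ and satisfy
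\[
f(\lambda c)=\beta^{-1}(f(\lambda))\qquad(\lambda\in\Lambda).
\]
The group $\Lambda$ acts on $D$ by $(\lambda f)(\mu)=f(\lambda^{-1}\mu)$. We define $B\wr_c\Lambda:=D\rtimes\Lambda$. We identify $g\in B$ with the function $f_g\in D$ that is supported on $\langle c\rangle$ and has $f_g(1)=g$.
\end{definition}

\begin{lemma}\label{lemwreath}
The group $B\wr_c\Lambda$ has the following properties.
\begin{itemize}
\item[$(i)$] It is generated by $B$ and $\Lambda$. We have $B\cap\Lambda=1$ and $cgc^{-1}=\beta(g)$ for all $g\in B$.
\item[$(ii)$] If $B$ and $\Lambda$ are solvable resp.\ elementary amenable, then so is $B\wr_c\Lambda$.
\item[$(iii)$] If $c\in\Lambda_0\leqslant\Lambda$, then the subgroup generated by $B$ and $\Lambda_0$ is canonically isomorphic to $B\wr_c\Lambda_0$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $D$ is the direct sum of the $\Lambda$-conjugates of $B$, one for each coset of $\langle c\rangle$. Further, $(cf_g)(1)=f_g(c^{-1})=\beta(g)$. This proves $(i)$ and $(ii)$. The $\Lambda_0$-conjugates of $B$ generate the group of functions supported on $\Lambda_0$, which gives $(iii)$.
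\end{proof}

\subsection{Successor ordinals do not occur}

We recall four known results. They are needed only in this subsection.
\begin{itemize}
\item[(a)] Matrix rings over $\Q Q$ are directly finite for every group $Q$ (I.~Kaplansky, see \cite{Mon69}).
\item[(b)] All $L^2$-Betti numbers of a group with an infinite amenable normal subgroup vanish (see \cite{CG86}).
\item[(c)] The Hirsch length of a solvable group is at most its cohomological dimension (see \cite{Sta70}).
\item[(d)] A non-abelian group of cohomological dimension at most $2$ with non-trivial centre has a free commutator subgroup (see \cite[Theorem 8.8]{Bie81}).
\end{itemize}

\noindent\textbf{Proof of Theorem~\ref{thmlimit}.}
Let $G=F/\ncl{w}_F$ with $F$ free of rank $d$. Assume that $\delta(G)=\alpha+1$ with $\alpha\geqslant\omega$. We set $Q:=G/G^{(\alpha+1)}$ and $A:=G^{(\alpha)}/G^{(\alpha+1)}$. Then $A$ is a non-trivial abelian normal subgroup of $Q$ contained in $Q^{(\omega)}$. In particular, $d\geqslant 2$.

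Write $Q=F/R$. Since $R/\ncl{w}_F=G^{(\alpha+1)}$ is perfect, the relation module $R/[R,R]$ is generated by the class of $w$. So there is an exact sequence of $\Z Q$-modules
\begin{equation}\label{eqres}
0\longrightarrow\Pi\longrightarrow\Z Q\overset{\partial}{\longrightarrow}(\Z Q)^d\longrightarrow\Z Q\longrightarrow\Z\longrightarrow 0 .
\end{equation}

\noindent\underline{Case 1.} Let $A$ be finite.\\
The element $e:=1-|A|^{-1}\sum_{g\in A}g$ is a non-zero central idempotent of $\Q Q$. Let $\Omega:=e\,\Q Q$ and $\Pi':=e(\Q\otimes\Pi)$. From \eqref{eqres} we get the exact sequence
\[
0\longrightarrow\Pi'\longrightarrow\Omega\longrightarrow\Omega^d\longrightarrow\Omega\longrightarrow 0 .
\]
It splits, so $\Omega^d\oplus\Pi'\cong\Omega^2$. The ring $\Omega$ is a direct factor of $\Q Q$ and $d\geqslant 2$. Thus (a) gives $\Pi'=0$, which means that $A$ acts trivially on the torsion-free group $\Pi$. For a subgroup $C\leqslant A$ of prime order, dimension shifting along \eqref{eqres} now yields in Tate cohomology
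\[
C\ \cong\ \widehat H^{-2}(C;\Z)\ \cong\ \widehat H^{1}(C;\Pi)\ =\ \operatorname{Hom}(C,\Pi)\ =\ 0 .
\]
This is a contradiction.

\noindent\underline{Case 2.} Let $A$ be infinite.\\
By (b), the zeroth and first $L^2$-Betti numbers of $Q$ vanish. Hence the operator $\ell^2Q\to(\ell^2Q)^d$ induced by $\partial$ has von Neumann rank $d-1$, and its kernel has dimension $2-d$. It follows that $d=2$ and that this kernel is zero. So $\Pi=0$, and $Q$ has cohomological dimension at most $2$. In particular, $A$ is torsion-free.

Because of $d=2$ there is a $g\in Q$ of infinite order modulo $Q^{(1)}$. Since $A\leqslant Q^{(1)}$, we have $\langle A,g\rangle=A\rtimes\langle g\rangle$, and (c) shows that $A$ has rank $1$. Thus $\operatorname{Aut}(A)$ is abelian and $A$ is central in $Q^{(1)}$. By (d), the group $Q^{(2)}$ is trivial or free. In both cases $Q^{(\omega)}=1$, which contradicts $A\neq 1$.
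\qed

\section{Proof of the main theorem}\label{secmain}

Throughout this section let $n\geqslant 3$, $G:=\BG_n$ and $b:=tat^{-1}$. Then $G$ is the HNN extension of the group
\[
\langle a,b\mid bab^{-1}=a^n\rangle\ \cong\ \Z[1/n]\rtimes\Z
\]
with associated subgroups $\langle a\rangle$ and $\langle b\rangle$.

\subsection{Reduction to a new group}

\begin{definition}
A positive integer $m$ is \emph{admissible} if it divides $n^m-1$.
\end{definition}

The least common multiple of two admissible numbers is admissible. If $m$ is admissible, then so is $n^m-1$, and $n^m-1>m$ because of $n\geqslant 3$. Since $1$ is admissible, the admissible numbers form an unbounded set that is directed by divisibility.

\begin{lemma}\label{lemorder}
In every solvable quotient $S$ of $G$, the order of $a$ is finite and admissible.
\end{lemma}

\begin{proof}
Assume that $a$ has infinite order in $S$. Then there is a greatest $k$ such that $S^{(k)}$ contains $a^j$ for some $j\geqslant 1$. The normal subgroup $S^{(k)}$ also contains $b^j$. Hence $S^{(k+1)}$ contains
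\[
b^ja^jb^{-j}a^{-j}=a^{j(n^j-1)},
\]
which contradicts the choice of $k$. So $a$ has a finite order $m$. Its conjugate $b$ has the same order, and we get $a=b^mab^{-m}=a^{n^m}$.
\end{proof}

\begin{notation}\label{notgamma}
For admissible $m$ let
\[
V(m):=\langle a,b\mid a^m=b^m=1,\ bab^{-1}=a^n\rangle\cong\Z/m\rtimes\Z/m,\qquad \Gamma(m):=G/\ncl{a^m}_G .
\]
Then $\Gamma(m)$ is the HNN extension of $V(m)$ with the relation $tat^{-1}=b$.

Let $E:=\varprojlim\Z/m$, where $m$ runs through the admissible numbers. The residue of $n^k$ modulo an admissible $m$ is a unit and depends only on $k$ modulo $m$. So $k\mapsto n^k$ extends to a homomorphism $\lambda\mapsto n^\lambda$ from the additive group of the ring $E$ to its group of units. As the admissible numbers are unbounded, $E$ contains $\Z[1/n]$.

Let $A$ be the smallest additive subgroup of $E$ that contains $1$ and contains $n^\lambda\mu$ for all $\lambda,\mu\in A$. We write the elements of $V:=A\rtimes A$ in the form $a^\mu b^\lambda$, where
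\[
b^\lambda a^\mu b^{-\lambda}=a^{n^\lambda\mu}\qquad(\lambda,\mu\in A).
\]
Finally, we define the HNN extension
\[
\Gamma\ :=\ \langle V,t\mid ta^\lambda t^{-1}=b^\lambda\ \ (\lambda\in A)\rangle
\]
and the homomorphism $\pi\colon G\to\Gamma$ with $\pi(a)=a^1$ and $\pi(t)=t$.
\end{notation}

Our aim is the following proposition, from which we will deduce Main Theorem~\ref{main}.

\begin{proposition}\label{propquot}
The homomorphism $\pi$ induces an isomorphism $G/G^{(\omega)}\cong\Gamma$.
\end{proposition}

\subsection{Structure of $\Gamma$}

\begin{lemma}\label{lemnotfp}
The homomorphism $\pi$ is surjective, its kernel is free, and $\Gamma$ is not finitely presentable.
\end{lemma}

\begin{proof}
We choose an ascending chain $\Z=A_0\leqslant A_1\leqslant\cdots$ of subgroups of $A$ such that for every $j$ we have
\[
A_{j+1}=A_j+\Z\,n^\lambda\mu\qquad\text{for some }\lambda,\mu\in A_j .
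\]
All these groups are countable, so we can arrange that each pair $(\lambda,\mu)$ from their union is used at some step. Then the union is $A$. Let $V_j$ be the subgroup of $V$ generated by all $a^\lambda$ and $b^\lambda$ with $\lambda\in A_j$, and let
\[
\Gamma_j:=\langle V_j,t\mid ta^\lambda t^{-1}=b^\lambda\ \ (\lambda\in A_j)\rangle .
\]
The group $\Gamma$ is the direct limit of the $\Gamma_j$. Since $V_0\cong\Z[1/n]\rtimes\Z$, we have $\Gamma_0=G$.

Let $\nu=n^\lambda\mu$ be the element added in step $j$. Then $a^\nu=b^\lambda a^\mu b^{-\lambda}$ lies in $V_j$, and $b^\nu=ta^\nu t^{-1}$ holds in $\Gamma_{j+1}$. So all maps $\Gamma_j\to\Gamma_{j+1}$ are surjective, and hence $\pi$ is surjective. As $V_0$ embeds into $\Gamma$, the kernel of $\pi$ is free by Lemma~\ref{lemfree}~$(i)$.

Next, we show that none of the maps $\Gamma_j\to\Gamma$ is injective. The abelian group $A_j$ is finitely generated, so it does not contain $\Z[1/n]$. Choose $k$ with $\kappa:=n^{-k}\notin A_j$. The element $a^\kappa=b^{-k}ab^k$ lies in $V_j$. For $c:=ta^\kappa t^{-1}\in\Gamma_j$ we have
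\[
[cac^{-1},a]\ =\ ta^{\kappa}t^{-1}a^{-1}\,ta^{-\kappa}t^{-1}a^{-1}\,ta^{\kappa}t^{-1}a\;ta^{-\kappa}t^{-1}a .
\]
This word is reduced, because $\kappa\notin A_j$ and $a$ is not of the form $b^\lambda$. Thus it is non-trivial in $\Gamma_j$. In $\Gamma$, however, we have $c=b^\kappa$. So $cac^{-1}=a^{n^\kappa}$ commutes with $a$.

If $\Gamma$ were finitely presentable, then $\ker(\pi)$ would be the normal closure of finitely many elements. These would all be trivial in some $\Gamma_j$, and $\Gamma_j\to\Gamma$ would be injective. This is a contradiction.
\end{proof}

Reducing all exponents modulo an admissible number $m$ gives an epimorphism $\pi_m\colon\Gamma\to\Gamma(m)$. The composition $\pi_m\circ\pi$ is the canonical map $G\to\Gamma(m)$.

\begin{lemma}\label{lemresid}
For every $g\in\Gamma\setminus\{1\}$ there is an admissible $m$ with $\pi_m(g)\neq 1$.
\end{lemma}

\begin{proof}
Write $g$ as a reduced word $v_0t^{\pm1}v_1\cdots t^{\pm1}v_s$ with $v_i=a^{\mu_i}b^{\lambda_i}$. In $V$ as well as in $V(m)$, an element $a^\mu b^\lambda$ lies in the first associated subgroup if and only if $\lambda=0$, and in the second one if and only if $\mu=0$. Since the admissible numbers are directed, there is an admissible $m$ modulo which all non-zero $\lambda_i$ and $\mu_i$ stay non-zero. Then the word remains reduced and non-trivial in $\Gamma(m)$.
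\end{proof}

\subsection{Structure of the kernel $K$}

We fix an admissible number $m$. Let $K$ be the kernel of the homomorphism $\Gamma(m)\to\Z$ with $t\mapsto 1$ and $a\mapsto 0$. With $a_i:=t^iat^{-i}$, the Reidemeister--Schreier process gives
\begin{equation}\label{eqK}
K\ =\ \langle a_i\ (i\in\Z)\mid a_i^m=1,\ \ a_{i+1}a_ia_{i+1}^{-1}=a_i^n\ \ (i\in\Z)\rangle .
\end{equation}
So $K$ is the iterated amalgamated product of the groups $\langle a_i,a_{i+1}\rangle\cong V(m)$ over the cyclic groups $\langle a_i\rangle$.

We will construct a solvable quotient of $K$ in which only a finite interval of generators survives. We begin with the greatest index of the interval and let the orders of the generators grow as the index decreases. The next lemma shows that these orders reach $m$.

\begin{lemma}\label{lemnumbers}
Let $d_0:=1$ and $d_{k+1}:=\gcd(m,n^{d_k}-1)$. Then $d_k=m$ for all sufficiently large $k$.
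\end{lemma}

\begin{proof}
By induction, $d_k$ divides $d_{k+1}$. So the sequence becomes constant at a divisor $d$ of $m$ with $d=\gcd(m,n^d-1)$. Assume that $d\neq m$. Let $p$ be the smallest prime dividing $m/d$, and let $p^e$ be the highest power of $p$ dividing $d$. Then $p^{e+1}$ divides $m$.

Let $o$ be the multiplicative order of $n$ modulo $p^{e+1}$. It divides $p^e(p-1)$, and it divides $m$ since $m$ is admissible. Every prime smaller than $p$ has the same multiplicity in $d$ as in $m$. Therefore $o$ divides $d$. It follows that $p^{e+1}$ divides $\gcd(m,n^d-1)=d$, which contradicts the choice of $e$.
\end{proof}

\begin{lemma}\label{lemcentral}
There is a homomorphism from $K$ to a finite solvable group that is injective on $V(m)=\langle a_0,a_1\rangle$.
\end{lemma}

\begin{proof}
We define finite solvable groups $\Lambda_0\leqslant\Lambda_1\leqslant\cdots$ and elements $c_k\in\Lambda_k$ of order $d_k$. Let $\Lambda_0$ be trivial and $c_0:=1$. Given $\Lambda_k$, let $\langle c_{k+1}\rangle$ be a cyclic group of order $d_{k+1}$ and let $\beta$ be its $n$-th power map. Since $d_{k+1}$ divides $n^{d_k}-1$, we have $\beta^{d_k}=\mathrm{id}$. Thus we may set
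\[
\Lambda_{k+1}:=\langle c_{k+1}\rangle\wr_{c_k}\Lambda_k .
\]
By Lemma~\ref{lemwreath}, this group is solvable, and we have
\begin{equation}\label{eqc}
c_kc_{k+1}c_k^{-1}=c_{k+1}^n\qquad\text{and}\qquad\langle c_{k+1}\rangle\cap\langle c_k\rangle=1 .
\end{equation}

By Lemma~\ref{lemnumbers}, there is an $s\geqslant 1$ with $d_{s-1}=d_s=m$. We map $a_i$ to $c_{s-i}$ for $0\leqslant i\leqslant s$, and to $1$ for all other $i$. All images have order dividing $m$. The conjugation relation of \eqref{eqK} holds for $0\leqslant i<s$ by \eqref{eqc}. It holds for all other $i$ because $a_i$ is then mapped to $1$. So we get a homomorphism $K\to\Lambda_s$. By \eqref{eqc}, the image $\langle c_s,c_{s-1}\rangle$ of $V(m)$ has order $m^2=|V(m)|$.
\end{proof}

\begin{corollary}\label{corsolv}
The group $\Gamma(m)$ is residually solvable.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemcentral}, we have $K^{(k)}\cap V(m)=1$ for some $k\in\mathbb{N}$. The subgroup $K^{(k)}$ is normal in $\Gamma(m)$ and has solvable quotient. Now apply Lemma~\ref{lemfree}.
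\end{proof}

\subsection{Conclusion of the proof}

\noindent\textbf{Proof of Proposition~\ref{propquot}.}
The map $\pi$ is surjective by Lemma~\ref{lemnotfp}. By Lemma~\ref{lemorder}, every solvable quotient of $G$ factors through some $\Gamma(m)$, and hence through $\pi$. Thus $\ker(\pi)\leqslant G^{(\omega)}$. By Lemma~\ref{lemresid} and Corollary~\ref{corsolv}, the group $\Gamma$ is residually solvable. This gives the reverse inclusion.
\qed\medskip

\noindent\textbf{Proof of Main Theorem~\ref{main}.}
Proposition~\ref{propquot} and Lemma~\ref{lemnotfp} give $(ii)$ and show that $G^{(\omega)}$ is free. By $(ii)$, it is not finitely generated. The derived series of a non-abelian free group is strictly decreasing and has trivial intersection. Hence $G^{(\omega+k)}\neq G^{(\omega+k+1)}$ for all finite $k$, and $G^{(\omega\cdot 2)}=1$.
\qed

\section{A residually finite counterexample}\label{secrf}

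In this section, we prove Theorem~\ref{thmrf} and use its notation.

\begin{notation}
Let $F$ be the free group with basis $\{a,t\}$, so that $G$ is an HNN extension of $F$ with associated subgroups $\langle u\rangle$ and $\langle w\rangle$. We set $R:=\ncl{z}_F$ and $N:=\ncl{z}_G$. Note that $w\in R$ and $u\in[R,R]$. With $C:=\langle a\mid a^{10}\rangle$ we therefore have
\[
Q_0:=F/R=C\ast\langle t\rangle\qquad\text{and}\qquad Q:=G/N=Q_0\ast\langle x\rangle .
\]
\end{notation}

In the Cayley graph of $Q_0$, the cycles labelled $a^{10}$ are disjoint, and contracting them gives a tree. So $R$ has a basis of conjugates of $z$, one for each coset of $C$, and $R/[R,R]$ is the permutation module $\Z[Q_0/C]$. If we choose a spanning tree that contains the path $ta^5t^{-1}$, then $z$ and $y$ both belong to this basis. In the same way, the normal closure of $z$ in $F\ast\langle x\rangle$ has the abelianization $\Z[Q/C]$.

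\subsection{Computation of $G^{(\omega)}$}

The element $b$ has order $2$ in $Q_0$, and $S:=\langle a,b\rangle\leqslant Q_0$ is the free product of $C$ and $\langle b\rangle$. Let $W$ be the vector space over $\mathbb{F}_5$ with basis $\{e,f\}$. We let $S$ act on $W$ by
\[
ae=e,\qquad af=f+3e,\qquad be=f,\qquad bf=e .
\]

\begin{lemma}\label{lemmodule}
There is an isomorphism $N/[N,N]\cong\Z Q\otimes_{\Z S}W$ of $\Z Q$-modules that maps the class $v$ of $z$ to $1\otimes e$.
\end{lemma}

\begin{proof}
The module $M:=N/[N,N]$ is the quotient of $\Z[Q/C]$ by the submodule generated by the class of the relator of $G$. The class of $u$ is zero, and the class of $w$ is $v+2bv-2abv$. So $M$ has the generator $v$ and the defining relations
\begin{equation}\label{eqM}
av=v,\qquad v=2(a-1)bv .
\end{equation}
Multiplying the second relation by $1+a+\dots+a^9$ gives $10v=0$. The same relation shows that $M=2M$. Hence $5M=10M=0$ and $(a-1)bv=3v$. Thus $e\mapsto v$, $f\mapsto bv$ defines a $\Z S$-linear map $W\to M$. Conversely, $1\otimes e$ satisfies \eqref{eqM}. The two resulting $\Z Q$-linear maps are inverse to each other.
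\end{proof}

\begin{lemma}\label{lemomega}
We have $G^{(\omega)}=N$.
\end{lemma}

\begin{proof}
The kernel of the projection $Q\to C$ is free. So $Q$ is residually solvable by Lemma~\ref{lemfree}~$(ii)$, and $G^{(\omega)}\leqslant N$.

The elements $a$ and $bab^{-1}$ act on $W$ as opposite transvections. These generate $\mathrm{SL}_2(\mathbb{F}_5)$, which is perfect and contains $-1$. Hence for every $k\in\mathbb{N}$ there is a $q\in Q^{(k)}$ with $qv=-v$. As $5v=0$, the module $N/[N,N]$ has no non-zero quotient on which $Q^{(k)}$ acts trivially.

Now let $\bar N$ be the image of $N$ in a solvable quotient of $G$ of derived length $k$. Then $\bar N/[\bar N,\bar N]$ is a quotient of $N/[N,N]$ on which $Q^{(k)}$ acts trivially. So $\bar N$ is perfect and solvable, and hence trivial.
\end{proof}

\subsection{Structure of $N$}

Let $T$ be the Bass--Serre tree of the HNN extension $G$. All edge stabilizers lie in $N$, and the quotient graph $N\backslash T$ is the Bass--Serre tree of $Q=Q_0\ast\langle x\rangle$, viewed as an HNN extension with trivial edge group. Therefore $N$ is an iterated amalgamated product along a tree. Its vertex groups are copies of $R$. Within each vertex group, every incident edge group is generated by an $F$-conjugate of $u$ or of $w$.

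As in Lemma~\ref{lemcentral}, we build a solvable quotient one factor at a time. Let $\Aff$ be the metabelian group of all maps $\xi\mapsto\lambda\xi+\mu$ of $\mathbb{C}$ with $\lambda\neq 0$.

\begin{lemma}\label{lemaff}
There is a homomorphism $N\to\Aff$ that is injective on $\langle u\rangle$.
\end{lemma}

\begin{proof}
We call a homomorphism $\rho\colon R\to\Aff$ \emph{good} if it maps all $F$-conjugates of $u$ and $w$ to translations, the identity included. First, we show that each of $u$ and $w$ survives under some good homomorphism.

For $w$, we map every $F$-conjugate of $z$ to the translation by $1$. Then $w$ is mapped to the translation by $1+2-2=1$.

For $u$, we use Lemma~\ref{lemmodule} to choose a homomorphism $\chi\colon N\to\mathbb{C}^\times$ with $\chi(z)\neq 1$. It is trivial on all conjugates of $u\in[N,N]$, and hence on all conjugates of $w=xux^{-1}$. Take a basis of $R$ that contains $z$ and $y$. We map $y$ to $\xi\mapsto\chi(y)\xi+1$, and every other basis element $s$ to $\xi\mapsto\chi(s)\xi$. This homomorphism $\rho$ has linear part $\chi$, so it is good. We have $\rho(zy)(0)=\chi(z)$ and $\rho(yz)(0)=1$. Thus $\rho(u)\neq 1$.

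Good homomorphisms remain good if we precompose them with conjugation by an element of $F$, or conjugate them in $\Aff$ by a dilation. The trivial homomorphism is good as well. Consequently, any given $F$-conjugate of $u$ or $w$ can be sent to any prescribed translation by a good homomorphism.

We start at the vertex group $R$ with a good homomorphism for which $\rho(u)\neq 1$, and proceed by induction on the distance from this vertex. Each new vertex is joined to the part already treated by exactly one edge. The generator of this edge group has been mapped to a translation. On the new vertex group we choose a good homomorphism with the same value on that generator. Together these maps define a homomorphism $N\to\Aff$ under which $u$ has infinite order.
\end{proof}

\subsection{Conclusion of the proof}

We use the following result of D.~Wise.

\begin{theorem}[\cite{Wis00}]\label{thmwise}
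Let $H$ be the fundamental group of a finite graph of finitely generated free groups with cyclic edge groups. Suppose that there is no $g\in H\setminus\{1\}$ for which $g^p$ is conjugate to $g^q$ with $p,q\neq 0$ and $|p|\neq|q|$. Then $H$ is subgroup separable, and in particular residually finite.
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{thmrf}.}
The subgroup $S$ has infinite index in $Q$. By Lemmas~\ref{lemmodule} and~\ref{lemomega}, the quotient $G^{(\omega)}/G^{(\omega+1)}$ is therefore an infinite elementary abelian $5$-group.

By Lemma~\ref{lemaff}, the normal subgroup $G^{(\omega+2)}=N^{(2)}$ meets $\langle u\rangle$ trivially. So it is free by Lemma~\ref{lemfree}~$(i)$. It is non-abelian because it contains $R^{(2)}$. Hence $\delta(G)=\omega\cdot 2$.

It remains to check the hypothesis of Theorem~\ref{thmwise}. Let $g\neq 1$, and let $g^p$ be conjugate to $g^q$ with $p,q\neq 0$. If $g$ is hyperbolic on $T$, comparing translation lengths gives $|p|=|q|$. Otherwise we may assume that $g\in F$.

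Two elements of $F$ that are conjugate in $G$ are connected by conjugations in $F$ and replacements $u^k\leftrightarrow w^k$. Distinct powers of a non-trivial element of $F$ are not conjugate in $F$. Further, $u$ lies in $[F,F]$, whereas $w$ has exponent sum $10$ with respect to $a$. So a non-trivial conjugacy class of $G$ meets $F$ in at most one conjugacy class of $F$ inside $[F,F]$, and in at most one outside $[F,F]$. The elements $g^p$ and $g^q$ lie both inside or both outside $[F,F]$. Thus they are conjugate in $F$, and $p=q$.
\qed

\section{Two applications}\label{secapp}

The first application concerns finite quotients.

\begin{corollary}
For $n\geqslant 3$, the intersection of all subgroups of finite index in $\BG_n$ is $\BG_n^{(\omega)}$. So the largest residually finite quotient of $\BG_n$ is the group $\Gamma$ of Notation~\ref{notgamma}, and it is not finitely presentable.
\end{corollary}

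\begin{proof}
By the last step in the proof of Lemma~\ref{lemorder}, the order of $a$ in any finite quotient is admissible. Hence every finite quotient factors through $\Gamma$. The groups $\Gamma(m)$ are virtually free, so $\Gamma$ is residually finite by Lemma~\ref{lemresid}. Now apply Proposition~\ref{propquot} and Lemma~\ref{lemnotfp}.
\end{proof}

For the second application, we repeat the construction of Lemma~\ref{lemcentral} with elements of infinite order and let the interval of indices grow in both directions.

\begin{proposition}\label{propamen}
Let $H=B\rtimes\langle b\rangle$, and let $a\in B$ and $b$ have infinite order. Let $L\leqslant B$ be a free normal subgroup of $H$ such that $L\cap\langle a\rangle=1$ and $H/L$ is elementary amenable. Then $G=\langle H,t\mid tat^{-1}=b\rangle$ has a free normal subgroup with elementary amenable quotient.
\end{proposition}

\begin{proof}
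Let $K$ be the kernel of the homomorphism $G\to\Z$ with $t\mapsto 1$ and $H\mapsto 0$. We denote conjugation by $t^i$ by an index $i$. Then $K$ is the iterated amalgamated product of the groups $H_i$ ($i\in\Z$) with the relations $b_i=a_{i+1}$. We write $\bar H_i:=H_i/L_i$ and $\bar B_i:=B_i/L_i$.

For $i\leqslant j$ we define, by descending induction on $i$,
\[
\Lambda_{j,j}:=\bar H_j,\qquad \Lambda_{i,j}:=\bar B_i\wr_{a_{i+1}}\Lambda_{i+1,j}\quad(i<j),
\]
where $a_{i+1}$ acts on $\bar B_i$ as $b_i$ does. This is possible since $a_{i+1}\in\bar B_{i+1}$ has infinite order. By Lemma~\ref{lemwreath}, the group $\Lambda_{i,j}$ is elementary amenable and is generated by embedded copies of $\bar H_i,\dots,\bar H_j$. These satisfy $b_k=a_{k+1}$ for $i\leqslant k<j$.

By construction, $\Lambda_{i+1,j}$ is a subgroup of $\Lambda_{i,j}$. We claim that $\Lambda_{i,j}$ also embeds canonically into $\Lambda_{i,j+1}$. For $i=j$ this holds because $\bar B_j$ and $a_{j+1}$ generate $\bar B_j\rtimes\langle a_{j+1}\rangle\cong\bar H_j$. For $i<j$ it follows by descending induction from Lemma~\ref{lemwreath}~$(iii)$. All these embeddings are the identity on the groups $\bar H_k$, so they are compatible.

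The directed union $\Lambda$ of the $\Lambda_{i,j}$ is an elementary amenable quotient of $K$. The shift of indices induces an automorphism of $\Lambda$, and we obtain an epimorphism $G\to\Lambda\rtimes\Z$. Its kernel meets $H$ in $L$, and hence meets $\langle a\rangle$ trivially. So this kernel is free by Lemma~\ref{lemfree}~$(i)$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thmamen}.}
The given group is the HNN extension of
\[
H:=\langle a,b\mid b^ka^\ell b^{-k}=a^m\rangle
\]
with the relation $tat^{-1}=b$. We have $H=B\rtimes\langle b\rangle$ for $B:=\ncl{a}_H$. Choose $\lambda\in\mathbb{C}$ with $\lambda^k=m/\ell$. Let $L$ be the kernel of the homomorphism
\[
H\to\Aff\times\Z,\qquad a\mapsto(\xi\mapsto\xi+1,\ 0),\qquad b\mapsto(\xi\mapsto\lambda\xi,\ 1).
\]
Then $L\leqslant B$, the quotient $H/L$ is metabelian, and $L$ meets $\langle a\rangle$ and $\langle b\rangle$ trivially.

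The group $H$ is the amalgamated product of $H':=\langle a,s\mid sa^\ell s^{-1}=a^m\rangle$ and $\langle b\rangle$ with the relation $s=b^k$. We apply Lemma~\ref{lemfree}~$(i)$ first to the HNN extension $H'$ of $\langle a\rangle$ and then to $H$. This shows that $L\cap H'$ is free, and then that $L$ is free. The theorem now follows from Proposition~\ref{propamen} and Lemma~\ref{lemfree}~$(ii)$.
\qed

\end{document}
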